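\documentclass[11pt, draftcls, onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def \E{\operatorname{E}}
\def \cA{\mathcal{A}}
\def \cB{\mathcal{B}}
\def \cC{\mathcal{C}}
\def \cD{\mathcal{D}}
\def \cG{\mathcal{G}}
\def \cI{\mathcal{I}}
\def \cO{\mathcal{O}}
\def \cX{\mathcal{X}}
\def \TM{\mathsf{T}}
\allowdisplaybreaks

\begin{document}
\title{The Capacity of the Gaussian Diamond and Diamond-Wiretap Channels with Finite Constellations Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the degraded Gaussian diamond-wiretap channel whose two relays transmit from finite constellations. We show that no algorithm can approximate its secrecy capacity to within any fixed number of bits. This holds with and without common randomness at the relays, and also for the capacity without an eavesdropper. The channel is scalar and memoryless, and the destination observes the sum of the two relay signals in Gaussian noise. It follows that there is no computable single-letter or finite-letter capacity formula, and that every computable family of converse bounds is loose by an unbounded amount. The proof converts a Turing machine into two sets of integers. For the lower bound, we build a code from a finite permutation action that exists when the machine halts. For the upper bound, we recover such an action from any nearly optimal code by using information inequalities for points and lines over a finite field.
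\end{abstract}

\section{Introduction}
Schein's diamond channel \cite{Schein} is a two-hop network in which a source reaches a destination only through two relays. In a much studied version, the first hop is a pair of noiseless links and the second hop is a Gaussian multiple access channel (MAC). Dependence between the relay signals helps on the second hop, but it consumes rate on the first. Traskov and Kramer \cite{TraskovKramer} expressed the best tradeoff as the limit of an $n$-letter formula. Kang, Liu, and Chong \cite{KangLiuChong} and Saeedi Bidokhti and Kramer \cite{BidokhtiKramer} gave single-letter bounds that meet for a range of parameters under power constraints. The latter authors also found the capacity for all link capacities when the MAC is a noiseless adder with binary inputs. Lee and Khisti \cite{LeeKhisti} added a degraded eavesdropper and determined the secrecy capacity in several regimes. These works leave open whether the capacity has a formula that can be evaluated for all parameters.

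In this paper, we show that no such formula exists when the relays use finite constellations, not even one that is accurate to within a constant number of bits. We keep the network and the channel law of \cite{LeeKhisti}, together with both of its scenarios for the availability of randomness. The only change is that each relay input ranges over a given finite set of integers. The obstruction is additive: we prove that the growth rate of the largest sumset of two codebooks with prescribed rates cannot be approximated by any algorithm.

Undecidability is known for the exact solvability of network coding problems \cite{Li} and for the entropic representability of matroids \cite{KuhneYashfe}. Those results concern exact feasibility, with a growing number of nodes or variables. Uncomputable capacities are known for channels with memory \cite{Elkouss} and for a restricted form of entanglement-assisted zero-error communication \cite{BMZ}. For small memoryless networks, it was recently shown that Marton's inner bound \cite{HuangLiuLiu} and the Zhang--Berger region \cite{ZB} are not tight. Each of these two results excludes one candidate formula, while ours excludes all computable ones for the present channel.

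Our starting point is the theorem of Bowen, Chapman, Lubotzky, and Vidick \cite{BCLV}, \cite{BCV}, built on \cite{MIP}, that it is undecidable whether some finite permutation action nearly passes a given local test. In our construction, relay 1 holds lines of a finite plane and relay 2 holds points on them. Such pairs are Muchnik's example of mutual information that cannot be extracted as common information \cite{Muchnik}, and spectral bounds were applied to them in \cite{GurpinarRomashchenko}. For the lower bound, each pair is reused at two times that are matched by the action. For the upper bound, we show that every nearly optimal code must reuse pairs in this way. That argument also draws on the counting of four-cycles \cite{KST} and on the linearity and dictatorship tests \cite{BLR}, \cite{BCHKS}, \cite{PRS}.

Section \ref{sec:model} specifies the channel, and Section \ref{sec:main} states the results. Section \ref{sec:proof} contains the construction and the proofs of the two bounds. Section \ref{sec:conclusion} closes with the questions that remain open.

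\section{Model} \label{sec:model}
The source is joined to relay $j\in\{1,2\}$ by a noiseless link of capacity $C_j$. Relay $j$ transmits a symbol $X_j$ from a nonempty finite constellation $\cX_j\subset\mathbb{Z}$. The legitimate destination and the eavesdropper observe
\[
Y=X_1+X_2+N_Y,\qquad Z=\sqrt{g}\,Y+N_Z,
\]
respectively. Here $g\in[0,1)$, and $N_Y$ and $N_Z$ are independent zero-mean Gaussian noises of variances $1$ and $1-g$, drawn independently at each channel use. Any power constraint $P_j\geq\max_{x\in\cX_j}x^2$ is met automatically. Logarithms are to base 2, and $[i:j]=\{i,\ldots,j\}$.

A code of length $n$ carries a message $W$ that is uniform on $[1:2^{nR}]$. It may use an independent fictitious message $M$ that is uniform on $[1:2^{nR'}]$, where $R'\geq1$ is fixed throughout. The source maps $(W,M)$ to two indices $J_j\in[1:2^{nC_j}]$. In the first scenario, $M$ is also known to the relays, and $X_j^n\in\cX_j^n$ is a function of $(J_j,M)$. In the second scenario, $X_j^n$ is a function of $J_j$ alone. The destination estimates $W$ from $Y^n$.

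The rate $R$ is achievable if the error probability and $\frac1nI(W;Z^n)$ can both be made to vanish as $n\to\infty$. We write $C_S^{(1)}$ and $C_S^{(2)}$ for the suprema of the achievable rates in the two scenarios. We write $C_D$ for the ordinary capacity of the diamond channel, in which $M$ and the secrecy requirement are absent.

An \emph{instance} is a tuple $(\cX_1,\cX_2,C_1,C_2,g)$ with integers $C_1,C_2\geq0$ and rational $g$. A real function $F$ of the instance is \emph{computable} if some algorithm, given an instance and a rational $\epsilon>0$, returns a rational number within $\epsilon$ of $F$. A sequence $F_1,F_2,\ldots$ is computable if one algorithm does this for every index.

\section{Main Results} \label{sec:main}
The following theorem embeds the halting problem in the channel, with a gap of any desired size. The proofs of the first two theorems are given at the end of this section.

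\begin{theorem} \label{thm:gap}
There is an algorithm that takes a Turing machine $\TM$ and an integer $\Gamma\geq1$, and returns an instance with $g>0$ and an integer $R_0$, such that the following hold.
\begin{enumerate}
\item If $\TM$ halts, then $C_S^{(1)}$, $C_S^{(2)}$, and $C_D$ are all at least $R_0$.
\item If $\TM$ does not halt, then $C_S^{(1)}$, $C_S^{(2)}$, and $C_D$ are all at most $R_0-\Gamma$.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:noformula}
Let $C$ be any one of $C_S^{(1)}$, $C_S^{(2)}$, and $C_D$.
\begin{enumerate}
\item For every computable function $F$, the difference $|F-C|$ is unbounded over the instances.
\item For every computable sequence of upper bounds $F_1,F_2,\ldots\geq C$, the difference $\inf_tF_t-C$ is unbounded over the instances.
\end{enumerate}
\end{theorem}

A single-letter expression optimizes finitely many mutual information terms over auxiliary variables. If the auxiliary alphabets have computable size bounds, the expression is a computable function. The same is true of its $t$-letter version for any $t$ that can be computed from the instance. Theorem \ref{thm:noformula} excludes all of these, even as constant-gap approximations. In particular, the $n$-letter formula of \cite{TraskovKramer} has no computable rate of convergence.

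\begin{remark}
The constellations are essential for an unbounded gap. Under power constraints alone, independent Gaussian inputs come within half a bit of the cutset bound on $C_D$, because $2\sqrt{P_1P_2}\leq P_1+P_2$. Our theorems do not determine the exact capacity in that case. We also note that $g$ is small in our instances. The difficulty comes from the cooperation of the relays and is present without the eavesdropper.
\end{remark}

Theorem \ref{thm:gap} rests on a statement about sumsets. Define
\begin{align}
C_+=\sup_{n\geq1}\ \max\Big\{\tfrac1n\log|\cC_1+\cC_2| \ :\ \cC_j\subseteq\cX_j^n,\ |\cC_j|\leq2^{nC_j}\text{ for }j=1,2\Big\}, \label{eqn:cplus}
\end{align}
where $\cC_1+\cC_2=\{x_1^n+x_2^n: x_j^n\in\cC_j\}$. The next theorem is proved in Section \ref{sec:proof}.

\begin{theorem} \label{thm:sumset}
There is an algorithm that takes a Turing machine $\TM$ and an integer $\Gamma\geq1$, and returns finite sets $\cX_1,\cX_2\subset\mathbb{Z}$ and integers $C_1,C_2,R^*$, such that $C_+\geq R^*$ if $\TM$ halts and $C_+\leq R^*-\Gamma$ otherwise.
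\end{theorem}

\begin{remark}
Suppose that two users send independent messages of rates $C_1$ and $C_2$ over the noiseless MAC with output $X_1+X_2$. The best probability of correct decoding is $\max|\cC_1+\cC_2|\,2^{-n(C_1+C_2)}$, whose exponent is $C_1+C_2-C_+$. Hence the strong converse exponent of adder MACs is uncomputable, although their capacity region has a single-letter formula.
\end{remark}

\subsubsection*{Proof of Theorem \ref{thm:gap}}
Apply Theorem \ref{thm:sumset} with $\Gamma+4$ in place of $\Gamma$. Let $x_{\max}$ be the largest absolute value in $\cX_1+\cX_2$, and set $g=1/(2+x_{\max}^2)$ and $R_0=R^*-4$. It suffices to show that all three capacities lie in $[C_+-4,C_+]$.

For the upper bound, fix a code and a value of $M$. Relay $j$ then has at most $2^{nC_j}$ codewords, so $X_1^n+X_2^n$ takes at most $2^{nC_+}$ values. Messages that produce the same sum have the same output distribution, so their probabilities of correct decoding add up to at most one. The average probability of correct decoding is therefore at most $2^{n(C_+-R)}$.

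For the lower bound, fix $n$ and $\cC_1,\cC_2$ as in (\ref{eqn:cplus}), and regard $n$ channel uses as one. By sending one index over each link, the source can produce any element of $\cC_1+\cC_2$. This gives a point-to-point degraded wiretap channel. Let its input $X^n$ be uniform on $\cC_1+\cC_2$. The input is determined by $Y^n$ and the nearest integers to the $n$ noise samples. Each of these integers has second moment at most $\frac94$, and hence entropy at most $\frac12\log(2\pi e(\frac94+\frac1{12}))<3$. Thus
\[
I(X^n;Y^n)\geq\log|\cC_1+\cC_2|-3n,\qquad I(X^n;Z^n)\leq\tfrac n2\log(1+gx_{\max}^2)\leq\tfrac n2.
\]
Wyner's code \cite{Wyner} achieves the difference of these two mutual informations. It needs randomness only at the source, at any rate above $\frac1nI(X^n;Z^n)$ per channel use, so $R'\geq1$ is enough. All three capacities are therefore at least $C_+-\frac72$. \hfill$\blacksquare$

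\subsubsection*{Proof of Theorem \ref{thm:noformula}}
Suppose that $|F-C|\leq\Gamma$ on all instances, for an integer $\Gamma$. Apply Theorem \ref{thm:gap} with the gap $2\Gamma+3$ and evaluate $F$ to within $1$. The result is at least $R_0-\Gamma-1$ if $\TM$ halts and at most $R_0-\Gamma-2$ otherwise. This would decide the halting problem.

Next, suppose that $\inf_tF_t\leq C+\Gamma$ on all instances, and apply Theorem \ref{thm:gap} with the gap $\Gamma+1$. Then $\TM$ runs forever if and only if $F_t<R_0$ for some $t$. Searching for such a $t$ while simulating $\TM$ would again decide the halting problem. \hfill$\blacksquare$

\section{Derivation of the Lower and Upper Bounds} \label{sec:proof}
In this section, we prove Theorem \ref{thm:sumset}. All constants implied by $O(\cdot)$ are absolute.

\subsection{Subgroup tests}
Let $\cG$ be a nonempty finite set of generators. Let $\Omega$ be the set of reduced words of length at most $r\geq1$ in the free group on $\cG$, and let $e$ be the empty word. An \emph{action} on $[1:n]$, $n\geq 1$, assigns a permutation of $[1:n]$ to each generator. We write $wi$ for the image of $i$ under the word $w$. A \emph{test} consists of $\cG$, $r$, and a family $\cD$ of subsets of $\Omega$. An index $i$ \emph{passes} the test if $\{w\in\Omega:wi=i\}\in\cD$.

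\begin{theorem}[\cite{BCLV}, \cite{BCV}] \label{thm:tests}
There is an algorithm that takes a Turing machine $\TM$ and returns a test and a rational $\gamma\in(0,1]$ with the following properties. If $\TM$ halts, there is an action in which every index passes. If $\TM$ does not halt, then for every $n$, at least $\gamma n$ indices fail in every action on $[1:n]$.
\end{theorem}

This is \cite[Theorem 1.1]{BCV}, which is also stated as \cite[Theorem 7.4]{BCLV}, composed with the reduction from tailored games to subgroup tests in \cite[Main Theorem II]{BCLV}. The tests in \cite{BCLV} choose one of finitely many challenges at random. To obtain the form above, let $\Omega$ contain all the words that they use, and let $\cD$ consist of the sets that pass every challenge of positive probability. This preserves perfect strategies and can only increase the probability of failure.

We may assume that some member of $\cD$ contains $e$. Otherwise no index ever passes, so $\TM$ does not halt, and we return $\cX_1=\cX_2=\{0\}$, $C_1=C_2=0$, and $R^*=\Gamma$.

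\subsection{Construction of the constellations}
Let $c_0$ be a sufficiently large absolute integer constant, and put
\begin{align}
m=2|\cG|,\qquad \ell=\lceil c_0(\Gamma+m+|\Omega|)/\gamma\rceil. \label{eqn:ell}
\end{align}

\subsubsection*{Charts}
A chart is a claimed description of the neighborhood of an index. Formally, a \emph{chart} $\psi$ assigns to each $w\in\Omega$ a pair $\psi(w)$ that consists of a color in $[1:|\Omega|]$ and a \emph{tag} in $\{0,1\}^\ell$. We require that the words having the same color as $e$ form a member of $\cD$, and that all these words have the same tag as $e$. The tag of $e$ is called the \emph{own tag} of the chart. Let $\chi$ be the logarithm of the number of charts, rounded up.

For $s\in\cG$, let $\Omega_s=\{w\in\Omega:ws\in\Omega\}$. A \emph{view} is a generator $s$ together with a list of color--tag pairs indexed by $\Omega_s$. For each $s$, a chart has an out-view $(s,(\psi(ws))_{w\in\Omega_s})$ and an in-view $(s,(\psi(w))_{w\in\Omega_s})$. Number all views from $1$ to $K$, and put
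\begin{align}
\kappa=\lceil c_0r|\Omega|(\Gamma+m+\chi)/\gamma\rceil,\qquad \Delta=K\kappa,\qquad k=40\Delta,\qquad q=2^k. \label{eqn:kappa}
\end{align}
We note that $5\Delta=k/8$ and $\chi\leq k/8$.

\subsubsection*{Lines and points}
Identify $\mathbb{F}_q$ with $\{0,1\}^k$ as an additive group. A \emph{line} $(x,y)\in\mathbb{F}_q^2$ and a \emph{point} $(\tau,z)\in\mathbb{F}_q^2$ are \emph{incident} if $z=x+\tau y$. Every line has $q$ points, every point is on $q$ lines, and two distinct lines share at most one point.

The \emph{string} of the line $(x,y)$ is $y$ followed by the first half of the bits of $x$. The string of the point $(\tau,z)$ is $\tau$ followed by the second half of the bits of $z$. Each string has $3k/2$ bits. Every pair of strings comes from exactly one incident pair, because $y$ and $\tau$ fix $x+z$.

\subsubsection*{Ports and letters}
There are $m$ \emph{out-ports} and $m$ \emph{in-ports}, each family indexed by $(s,\sigma)\in\cG\times\{+1,-1\}$. A letter $a\in\cA$ consists of a chart and a line at each of the $2m$ ports. A letter $b\in\cB$ consists of a point at each port, so $\log|\cB|=4km$. We write $a\sim b$ if the line and the point are incident at every port.

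Given a chart, the port $p=(s,\sigma)$ receives the integers
\[
\alpha_p=2\Delta+\sigma\kappa\nu_p\in[\Delta:3\Delta],\qquad t_p=\alpha_p+2\Delta\in[3\Delta:5\Delta].
\]
Here $\nu_p$ is the number of the out-view for $s$ if $p$ is an out-port, and the number of the in-view for $s$ if $p$ is an in-port. We call $t_p$ the \emph{size} of $p$. It is a multiple of $\kappa$, and it determines $s$, $\sigma$, and the view. The sizes of the out-ports add up to $4\Delta m$, and so do the sizes of the in-ports.

Each port displays a part $u_p$ of the string of its line and a part $v_p$ of the string of its point.
\begin{itemize}
\item At an out-port, $u_p$ is the first $\alpha_p$ bits and $v_p$ is the first $2\Delta$ bits. The total is $t_p$ bits.
\item At an in-port, $u_p$ is all but the first $\alpha_p$ bits and $v_p$ is all but the first $2\Delta$ bits. The total is $3k-t_p$ bits.
\end{itemize}
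Let $u(a)$ be the own tag followed by all the $u_p$ in a fixed order, and let $v(b)$ be the concatenation of all the $v_p$. Their lengths are $\ell+3km/2$ and $3km/2$ for every chart. We call $(u(a),v(b))$ the \emph{display}. It has $\rho=\ell+3km$ bits.

\subsubsection*{Constellations}
It remains to make an adder enforce the relation $a\sim b$. Put
\[
d=|\cA|,\qquad\lambda=\lceil\log d\rceil+4km(\Gamma+2),\qquad Q=2^\lambda\geq4d,
\]
and read $u(a)$ and $v(b)$ as integers in binary. The constellation $\cX_1\subset\mathbb{Z}^{d+2}$ consists of the vectors
\begin{align}
\big(u(a),\,0,\,(f_{a'})_{a'\in\cA}\big),\qquad a\in\cA,\quad f_a\in Q\cdot[0:Q-1],\quad f_{a'}\in[1-Q:Q^2-1]\text{ for }a'\neq a. \label{eqn:x1}
\end{align}
The constellation $\cX_2\subset\mathbb{Z}^{d+2}$ consists of the vectors
\begin{align}
\big(0,\,v(b),\,(h\cdot\mathbf{1}\{a'\sim b\})_{a'\in\cA}\big),\qquad b\in\cB,\quad h\in[0:Q-1]. \label{eqn:x2}
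\end{align}
Thus relay 1 leaves one residue modulo $Q$ unfilled, and relay 2 can fill it exactly when $a\sim b$.

For a sufficiently large integer $G$, the linear map $(x_0,\ldots,x_{d+1})\mapsto\sum_ix_iG^i$ is injective on $\cX_1+\cX_2$. The algorithm returns the images of $\cX_1$ and $\cX_2$ in $\mathbb{Z}$. This map does not change $C_+$, so we continue to work with vectors. Finally, set
\[
C_1=\ell+2km+(2d-1)\lambda+1,\qquad C_2=2km+\lambda,\qquad R^*=\rho+2d\lambda,
\]
so that
\begin{align}
C_1+C_2=R^*+km+1. \label{eqn:excess}
\end{align}

\subsection{Proof of the lower bound in Theorem \ref{thm:sumset}}
Suppose that $\TM$ halts, and take an action on $[1:n]$ in which every index passes. We use the indices as time instants. A greedy coloring $c:[1:n]\to[1:|\Omega|]$ ensures that $c(wi)\neq c(i)$ whenever $w\in\Omega$ and $wi\neq i$.

\begin{itemize}
\item Charts: For any tags $\theta_1,\ldots,\theta_n$, put $\psi_i(w)=(c(wi),\theta_{wi})$. This is a chart, because $i$ passes and $c(wi)=c(i)$ holds exactly when $wi=i$.

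\item Pairing of ports: Pair the out-port $(s,\sigma)$ at time $i$ with the in-port $(s,\sigma)$ at time $si$. There are $mn$ pairs. Since $\psi_i(ws)=\psi_{si}(w)$, paired ports have the same size.

\item Codebooks: Let $\cC_1$ consist of the sequences of vectors (\ref{eqn:x1}) whose charts have the form above and whose lines agree at paired ports. Let $\cC_2$ consist of the sequences of vectors (\ref{eqn:x2}) whose points agree at paired ports. For each $a$, there are at most $Q(Q^2+Q)^{d-1}\leq2Q^{2d-1}$ choices of $(f_{a'})$. Hence
\[
|\cC_1|\leq2^{\ell n}q^{2mn}(2Q^{2d-1})^n=2^{nC_1},\qquad|\cC_2|\leq q^{2mn}Q^n=2^{nC_2}.
\]

\item Encoding: At each time, prescribe an arbitrary display and an arbitrary vector $(y_{a'})\in[0:Q^2-1]^d$. The displays give the tags, and hence the charts and the sizes. The bits prescribed at two paired ports form one complete pair of strings. Place the corresponding incident line and point at both ports. At each time, this gives letters $a\sim b$ with the prescribed display. Now choose $h=y_a\bmod Q$ and $f_{a'}=y_{a'}-h\cdot\mathbf{1}\{a'\sim b\}$. These values are allowed in (\ref{eqn:x1}) and (\ref{eqn:x2}), and they produce the prescribed sum.
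\end{itemize}
Therefore $|\cC_1+\cC_2|\geq2^{n(\rho+2d\lambda)}$, that is, $C_+\geq R^*$.

\subsection{Proof of the upper bound in Theorem \ref{thm:sumset}}
For random sequences $A=(A(1),\ldots,A(n))\in\cA^n$ and $B=(B(1),\ldots,B(n))\in\cB^n$, let $D$ denote the sequence of their $n$ displays. The following lemma is proved in Section \ref{sub:main}.

\begin{lemma} \label{lem:main}
Suppose that $\TM$ does not halt. Then there is no $n$ and no pair $(A,B)$ such that $A(i)\sim B(i)$ for all $i$ and
\begin{align}
H(D)\geq n(\rho-\Gamma-3),\qquad I(A;B)\leq n(km+\Gamma+3). \label{eqn:hyp}
\end{align}
\end{lemma}

Assume that $\TM$ does not halt and that some codebooks in (\ref{eqn:cplus}) satisfy $|\cC_1+\cC_2|>2^{n(R^*-\Gamma)}$. Fix one representation of each element of the sumset, and let $(X_1^n,X_2^n)$ represent a uniformly chosen element. For each constellation point, fix one letter from which it arises in (\ref{eqn:x1}) or (\ref{eqn:x2}). This turns $X_1^n$ and $X_2^n$ into sequences $A$ and $B$. By (\ref{eqn:excess}),
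\[
I(A;B)\leq I(X_1^n;X_2^n)\leq n(C_1+C_2)-n(R^*-\Gamma)=n(km+\Gamma+1).
\]
The last $d$ coordinates of a sum take at most $(Q^2+2Q)^d\leq2Q^{2d}$ values, so $H(D)\geq n(\rho-\Gamma-1)$.

Let $\epsilon_i=\Pr\{A(i)\not\sim B(i)\}$. The sum at time $i$ takes at most $2^{R^*+1}$ values. When $A(i)\not\sim B(i)$, one of its last $d$ coordinates lies in $Q\cdot[0:Q-1]$, which leaves at most $2^{R^*+1}d/Q$ values. Its entropy is therefore at most $R^*+2-\epsilon_i(\lambda-\log d)$. Summing over $i$ gives $(\lambda-\log d)\sum_i\epsilon_i\leq n(\Gamma+2)$, and hence $\sum_i\epsilon_i\log|\cB|\leq n$.

Whenever $A(i)\not\sim B(i)$, replace $B(i)$ by a letter that is related to $A(i)$. By Fano's inequality, this raises $I(A;B)$ and lowers $H(D)$ by at most $\sum_i(1+\epsilon_i\log|\cB|)\leq2n$ each. The new pair satisfies (\ref{eqn:hyp}), which contradicts Lemma \ref{lem:main}. Therefore $C_+\leq R^*-\Gamma$.

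\subsection{Two auxiliary lemmas}
Fix $n$ and a pair $(A,B)$ with $A(i)\sim B(i)$ for all $i$. Let $\cI$ and $\cO$ be the sets of in-ports and out-ports at all $n$ times. Each has $N=mn$ elements. Let $\Psi$ be the sequence of charts and $\Theta$ the sequence of own tags. At a port $p$, let $L_p$ be the line, $B_p$ the point, and $U_p,V_p$ the displayed parts. A set used as a subscript denotes the corresponding collection.

A \emph{tuple} is any subcollection of the $8N+3$ variables $\Psi,\Theta,D,L_p,B_p,U_p,V_p$. In particular, $A$ and $B$ are tuples. From here on, $W$, $X$, and $Y$ denote generic tuples.

We will need inequalities for sets of ports that depend on the outcome. For this reason we work with the random variables
\[
\imath(X)=-\log p_X(X),\qquad\imath(X|W)=\imath(X,W)-\imath(W),\qquad\imath(X;Y|W)=\imath(X|W)-\imath(X|Y,W),
\]
in the way that one works with Kolmogorov complexity in \cite{Muchnik}, \cite{GurpinarRomashchenko}. Their expectations are the usual entropies and mutual informations. They obey the chain rule exactly, and $\imath(X|W)\geq0$. For $S\subseteq\cI$, define
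\[
\zeta(S|W)=\max_{J\subseteq S}\Big\{\tfrac74k|J|-\min\big(\imath(L_J|W),\imath(B_J|W)\big)\Big\}\geq0.
\]

\begin{lemma} \label{lem:pointwise}
There is a random variable $\xi\geq0$ with $\E\xi=O(N)$ such that, at every outcome of positive probability, the following hold for all tuples $W,X,Y$ and all $S\subseteq\cI$:
\begin{align}
&\imath(X;Y|W)\geq-\xi, \label{eqn:pa}\\
&\imath(X|W)\leq\log\#(X|W)+\xi, \label{eqn:pb}\\
&\imath(L_S;B_S|W)\geq k|S|-\tfrac78\zeta(S|W)-\xi, \label{eqn:pc}\\
&\min_{J\subseteq\cO}\big\{\imath(L_J|W)+\imath(B_{\cO\setminus J}|W)\big\}\leq4\,\imath(A;B|W)+\xi. \label{eqn:pd}
\end{align}
Here $\#(X|W)$ is the number of values that $X$ can take given the realized value of $W$.
\end{lemma}

It is important that the bound on $\E\xi$ depends on neither $k$ nor $\ell$.

\begin{IEEEproof}
There are $2^{O(N)}$ inequalities. We show that each of them, with $\xi$ replaced by $O(N)+4t$, fails with probability $O(2^{-t})$ for all $t\geq0$. The lemma then follows from the union bound, with $\xi$ equal to the largest violation (or zero).

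For (\ref{eqn:pa}) and (\ref{eqn:pb}), apply Markov's inequality to $2^{-\imath(X;Y|W)}$ and to $2^{\imath(X|W)}/\#(X|W)$. Both have expectation at most one.

For the other two inequalities, we condition on the value of $W$ and use the following change of measure. If $\imath(X;Y|W)\leq\beta$ on a set of pairs, then the probability of that set is at most $2^\beta$ times its measure under the product of the two conditional marginals.

To prove (\ref{eqn:pc}), let $\mathbf{M}$ be the $q^2\times q^2$ incidence matrix of lines and points. We have $\mathbf{M}\mathbf{M}^T=q\mathbf{I}+\mathbf{1}\mathbf{1}^T-\mathbf{P}$, where the positive semidefinite matrix $\mathbf{P}$ indicates the pairs of lines with equal $y$. All row and column sums of $\mathbf{M}$ equal $q$. Hence $\mathbf{M}=q^{-1}\mathbf{1}\mathbf{1}^T+\mathbf{R}$ with $\|\mathbf{R}\|\leq\sqrt q$.

Fix an integer $z\geq0$. Let $\mu$ be the conditional law of $L_S$, restricted without normalization to the values that satisfy $\imath(L_J|W)\geq\frac74k|J|-z$ for all $J\subseteq S$. Define $\mu'$ from $B_S$ in the same way. The marginal $\mu_J$ has total mass at most one, so
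\[
\|\mu_J\|_2^2\leq\max\mu_J\leq\min\big(1,2^zq^{-7|J|/4}\big)\leq\big(2^zq^{-7|J|/4}\big)^{6/7}=2^{6z/7}q^{-3|J|/2}.
\]
The same bound holds for $\mu'_J$. Expanding the tensor power gives
\[
\mu^T\mathbf{M}^{\otimes S}\mu'=\sum_{J\subseteq S}q^{-|S\setminus J|}\,\mu_J^T\mathbf{R}^{\otimes J}\mu'_J\leq2^Nq^{-|S|}2^{6z/7}.
\]
Lines and points are always incident. By the change of measure, the event that $\lceil\zeta(S|W)\rceil=z$ and $\imath(L_S;B_S|W)\leq k|S|-\frac78z-N-t$ therefore has probability at most $2^{-t-z/56}$. Summing over $z$ gives the claim for (\ref{eqn:pc}).

To prove (\ref{eqn:pd}), fix an integer $z\geq0$. Consider the set of pairs $(a^n,b^n)$ that are incident at every port and for which the minimum in (\ref{eqn:pd}) is at least $z$. Let $\omega$ be its measure under the product of the conditional laws of $A$ and $B$. Draw two copies of $A$ and two copies of $B$, all independent. By two applications of the Cauchy--Schwarz inequality, all four pairs lie in the set with probability at least $\omega^4$.

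When this happens, the two lines or the two points coincide at each port. So for some $J\subseteq\cO$, the copies of $A$ have the same lines on $J$ and the copies of $B$ have the same points on $\cO\setminus J$. Given that the first pair is in the set, this has probability at most $2^{-z}$ for each $J$. Thus $\omega^4\leq\omega2^{N-z}$, that is, $\omega\leq2^{(N-z)/3}$. The event that the minimum has integer part $z$ and $\imath(A;B|W)\leq\frac z4-\frac N3-t$ therefore has probability at most $2^{-t-z/12}$. Summing over $z$ completes the proof.
\end{IEEEproof}

The second lemma says that a map which nearly respects set operations is nearly a preimage map. Statements of this kind are known \cite{Farah}, \cite{PRS}, and we include a short proof. The symbol $\triangle$ denotes symmetric difference.

\begin{lemma} \label{lem:dictator}
Let $\Phi$ map subsets of $\cI$ to subsets of $\cO$. There is a map $\pi:\cO\to\cI$, depending only on $\Phi$, with the following property. If the sets
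\begin{align}
\Phi(S\triangle T)\triangle\Phi(S)\triangle\Phi(T),\qquad\Phi(S\cap T)\triangle\big(\Phi(S)\cap\Phi(T)\big),\qquad\cO\setminus\Phi(\cI) \label{eqn:hom}
\end{align}
have at most $\epsilon$ elements for all $S,T\subseteq\cI$, then $|\Phi(S)\triangle\pi^{-1}(S)|\leq47\epsilon$ for all $S\subseteq\cI$.
\end{lemma}

\begin{IEEEproof}
For $o\in\cO$, let $\phi_o(S)\in\mathbb{F}_2$ indicate whether $o\in\Phi(S)$. Let $\epsilon_o$ be the probability that $\phi_o(S\triangle T)\neq\phi_o(S)+\phi_o(T)$ for independent uniform $S$ and $T$. Then $\sum_o\epsilon_o\leq\epsilon$. The cubes of the Fourier coefficients of $(-1)^{\phi_o}$ add up to $1-2\epsilon_o$ and their squares add up to one, so some coefficient is at least $1-2\epsilon_o$ \cite{BCHKS}. Hence a nearest parity function $\phi'_o(S)=|S\cap I_o|\bmod2$ differs from $\phi_o$ with probability at most $\epsilon_o$.

Let $\Phi'(S)=\{o:\phi'_o(S)=1\}$. Writing $S=T\triangle(S\triangle T)$ and averaging over $T$ shows that $|\Phi(S)\triangle\Phi'(S)|\leq3\epsilon$ for every $S$. With $\Phi'$ in place of $\Phi$, the second and third sets in (\ref{eqn:hom}) thus have at most $10\epsilon$ and $4\epsilon$ elements.

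If $|I_o|\geq2$, then $\phi'_o(S\cap T)+\phi'_o(S)\phi'_o(T)$ is a nonzero bilinear form, which equals one with probability at least $\frac14$. So $|I_o|\geq2$ for at most $40\epsilon$ ports. Also, $I_o=\emptyset$ for at most $4\epsilon$ ports. Let $\pi(o)$ be the element of $I_o$ when $|I_o|=1$, and a fixed in-port otherwise.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:main}} \label{sub:main}
Suppose that a pair $(A,B)$ as in Lemma \ref{lem:main} exists. Step 1 shows that $B$ carries little information about the tags. Steps 2--5 show that $B$ determines an action that agrees with most of the charts. Step 6 uses the failing indices of this action to predict many tags from $B$, which is a contradiction.

\subsubsection*{Step 1 (The tags are nearly independent of $B$)}
Let $\delta=n\rho-\imath(D)$. By (\ref{eqn:pb}) and (\ref{eqn:hyp}), $\delta\geq-\xi$ and $\E\delta=O(\Gamma n)$.

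Fix $J\subseteq\cI$. Suppose that we know $\Theta$, $L_J$, $B_J$, and the charts at the at most $|J|$ times that have a port in $J$. Then we know the values and the positions of the $\ell n$ tag bits of $D$, and of at least $(3k-5\Delta)|J|$ further bits. Hence
\[
\log\#(D|\Theta,L_J,B_J)\leq\chi|J|+3kN-(3k-5\Delta)|J|\leq3kN-\tfrac{11}4k|J|.
\]
Since a line has $q$ points, (\ref{eqn:pb}) gives
\begin{align*}
\ell n+3kN-\delta&\leq\imath(\Theta)+\imath(L_J|\Theta)+\imath(B_J|\Theta,L_J)+\imath(D|\Theta,L_J,B_J)\\
&\leq\ell n+\imath(L_J|\Theta)+3kN-\tfrac74k|J|+3\xi.
\end{align*}
The same holds with lines and points exchanged, so $\zeta(\cI|\Theta)\leq\delta+3\xi$. By (\ref{eqn:pa}) and (\ref{eqn:pc}),
\begin{align}
\imath(A;B|\Theta)\geq\imath(L_\cI;B_\cI|\Theta)-2\xi\geq kN-\delta-6\xi. \label{eqn:cert}
\end{align}
Since $\Theta$ is a function of $A$, we have $I(\Theta;B)=I(A;B)-I(A;B|\Theta)$. By (\ref{eqn:hyp}) and (\ref{eqn:cert}), this is $O((\Gamma+m)n)$. Also, $H(\Theta)\geq H(D)-3kN\geq\ell n-O(\Gamma n)$. Thus
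\begin{align}
H(\Theta|B)\geq\ell n-O((\Gamma+m)n). \label{eqn:tags}
\end{align}

The next steps can tolerate a larger error, namely
\[
\eta=\xi+|\delta|+|\imath(A;B)-kN|+\chi n.
\]
By (\ref{eqn:pa}) and (\ref{eqn:cert}), $\imath(A;B)-kN\geq-\delta-7\xi$. Together with $\delta\geq-\xi$ and (\ref{eqn:hyp}), this yields
\begin{align}
\E\eta=O((\Gamma+m+\chi)n). \label{eqn:eta}
\end{align}

Until the end of Step 5, we fix an outcome. We write $\lesssim$ and $\approx$ for inequality and equality up to $O(\eta)$. We say that $W$ \emph{determines} $X$ if $\imath(X|W)\lesssim0$, and that a set $J$ of ports is \emph{negligible} if $k|J|\lesssim0$. By (\ref{eqn:pa}) and (\ref{eqn:pb}), the basic Shannon inequalities and the counting bounds hold for $\imath$ up to $O(\eta)$. Each claim below uses a bounded number of them, so the constants are uniform over all sets of ports. We note that $\imath(A;B)\approx kN$, and that every tuple determines $\Psi$ as well as the lines and points on a negligible set.

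\subsubsection*{Step 2 (The in-ports determine the out-ports)}
Let $|U_J|$ and $|V_J|$ denote total lengths in bits. For all sets $J,J'$ of ports,
\begin{align}
\imath(L_J,B_{J'})\gtrsim\imath(U_J,V_{J'})\approx|U_J|+|V_{J'}|. \label{eqn:vis}
\end{align}
The first relation holds because $(U_J,V_{J'})$ is a function of $(\Psi,L_J,B_{J'})$. The upper bound in the second follows by counting given $\Psi$. The lower bound holds because $\imath(D)\gtrsim3kN$, while only $3kN-|U_J|-|V_{J'}|$ bits of $D$ are unknown given $(\Psi,U_J,V_{J'})$. Every $U_p$ and $V_p$ has at least $\Delta=k/40$ bits. Hence
\begin{align}
J\text{ is negligible whenever }\imath(L_J)\lesssim0\text{ or }\imath(B_J)\lesssim0. \label{eqn:negl}
\end{align}

Let $W$ be $U_{J'}$ or $V_{J'}$ for some $J'\subseteq\cO$, which may be empty. For $J\subseteq\cI$, (\ref{eqn:vis}) gives
\[
\imath(L_J,B_J|W)\gtrsim\imath(U_J,V_J,W)-\imath(W)\gtrsim\tfrac{11}4k|J|.
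\]
Given either of $L_J$ and $B_J$, the other has at most $q^{|J|}$ values. So $\zeta(\cI|W)\lesssim0$, and (\ref{eqn:pc}) gives
\begin{align}
\imath(L_\cI;B_\cI|W)\gtrsim kN. \label{eqn:certW}
\end{align}

With $W$ empty, this shows that $\imath(A;B|L_\cI)=\imath(A;B)-\imath(L_\cI;B)\lesssim0$. By (\ref{eqn:pd}), there is a partition $\cO=J\cup J'$ such that $L_\cI$ determines $L_J$ and $B_{J'}$. Then $V_{J'}$ is a function of $B$ that is determined by $A$, so
\[
kN\approx\imath(A;B)=\imath(A;V_{J'})+\imath(A;B|V_{J'})\gtrsim|V_{J'}|+kN
\]
by (\ref{eqn:vis}) and (\ref{eqn:certW}). Hence $J'$ is negligible, and $L_\cI$ determines $A$. Exchanging lines and points, and using $U$ in place of $V$, shows that $B_\cI$ determines $B$.

It follows that $\imath(L_\cI,B_\cI)\gtrsim\imath(D)\gtrsim3kN$. Therefore, for all $S,T\subseteq\cI$,
\begin{align}
\imath(L_S,B_T)\approx k\big(2|S|+2|T|-|S\cap T|\big). \label{eqn:profile}
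\end{align}
Indeed, if $\beta$ denotes the right-hand side, then $(L_S,B_T)$ has at most $2^\beta$ values, and each of them has at most $2^{3kN-\beta}$ extensions to $(L_\cI,B_\cI)$.

We record one consequence. By (\ref{eqn:profile}), $\imath(B_S;B_T|B_{S\cap T})\approx0$. The Shannon inequality
\[
\imath(X|B_{S\cap T})\lesssim\imath(X|B_S)+\imath(X|B_T)+\imath(B_S;B_T|B_{S\cap T})
\]
then shows that
\begin{align}
\text{a tuple determined by $B_S$ and by $B_T$ is determined by $B_{S\cap T}$.} \label{eqn:inter}
\end{align}
The same is true for lines.

\subsubsection*{Step 3 (Every split of the in-ports extends to the out-ports)}
A bar will denote the complement in $\cI$ or in $\cO$. We claim that for every $S\subseteq\cI$ there is $J\subseteq\cO$ such that
\begin{align}
L_S\text{ determines }L_J,\qquad B_S\text{ determines }B_J,\qquad B_{\bar S}\text{ determines }B_{\bar J}. \label{eqn:split}
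\end{align}
Let $W=(L_S,B_{\bar S})$. By Step 2,
\begin{align*}
\imath(A;B|W)&=\imath(A,W)+\imath(B,W)-\imath(A,B)-\imath(W)\\
&\approx(2kN+k|\bar S|)+(2kN+k|S|)-3kN-2kN=0.
\end{align*}
By (\ref{eqn:pd}), there is $J\subseteq\cO$ such that $W$ determines $L_J$ and $B_{\bar J}$.

We show that $L_S$ alone determines $L_J$. Let $z=\imath(L_J|L_S)$. Step 2 gives $\imath(A;B|L_S)\approx k|\bar S|$. Since $(L_S,B)$ determines $L_J$, we have $\imath(L_J;B|L_S)\approx z$. By the chain rule,
\[
\imath(A;B|L_S,L_J)\approx k|\bar S|-z.
\]
On the other hand, for $T\subseteq\bar S$ we have $\imath(L_T|L_S,L_J)\geq\imath(L_T|L_S)-z\approx2k|T|-z$, and likewise with $B_T$ in place of $L_T$. So $\zeta(\bar S|L_S,L_J)\lesssim z$, and (\ref{eqn:pc}) gives
\[
\imath(A;B|L_S,L_J)\gtrsim k|\bar S|-\tfrac78z.
\]
Comparing the two estimates yields $z\lesssim0$. In the same way, $B_{\bar S}$ alone determines $B_{\bar J}$.

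Now repeat the argument with $\bar S$ in place of $S$. It gives a set $J'$ such that $L_{\bar S}$ determines $L_{J'}$ and $B_S$ determines $B_{\cO\setminus J'}$. The lines on $J\cap J'$ are determined by $L_S$ and by $L_{\bar S}$, so $J\cap J'$ is negligible by (\ref{eqn:inter}) and (\ref{eqn:negl}). Hence $B_S$ determines $B_J$, which proves (\ref{eqn:split}).

\subsubsection*{Step 4 (A map from out-ports to in-ports)}
Call $J\subseteq\cO$ a \emph{match} for $S\subseteq\cI$ if
\[
\imath(B_J|B_S)+\imath(B_{\bar J}|B_{\bar S})\lesssim0.
\]
Let $\Phi(S)$ be the first set, in a fixed order, that minimizes the left-hand side. The map $\Phi$ depends on the outcome only through $B$. By Step 3, $\Phi(S)$ is a match for $S$.

Two matches for the same set differ by a negligible set. Indeed, the points on their difference are determined by both $B_S$ and $B_{\bar S}$, so (\ref{eqn:inter}) and (\ref{eqn:negl}) apply. Next, suppose that $J$ and $J'$ are matches for $S$ and $T$. Then $\bar J$ is a match for $\bar S$, and by (\ref{eqn:inter}), $J\cap J'$ is a match for $S\cap T$. Consequently $J\triangle J'$ is a match for $S\triangle T$. Finally, $\cO$ is a match for $\cI$.

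All the sets in (\ref{eqn:hom}) are therefore negligible. Lemma \ref{lem:dictator} gives a map $\pi:\cO\to\cI$, which is a function of $B$, such that $\pi^{-1}(S)$ differs negligibly from $\Phi(S)$ for every $S$. It then also differs negligibly from the set $J$ in (\ref{eqn:split}). Thus, for every $S\subseteq\cI$,
\begin{align}
(L_S,B_S)\text{ determines }(L_{\pi^{-1}(S)},B_{\pi^{-1}(S)}). \label{eqn:pi}
\end{align}

\subsubsection*{Step 5 (The map pairs ports with equal views)}
Apply (\ref{eqn:vis}) to the ports in $S\cup\pi^{-1}(S)$. By (\ref{eqn:pi}) and (\ref{eqn:profile}),
\[
\sum_{p\in S}(3k-t_p)+\sum_{o\in\pi^{-1}(S)}t_o\lesssim\imath(L_S,B_S)\approx3k|S|.
\]
For $p\in\cI$, let $x_p=\sum_{o\in\pi^{-1}(p)}t_o-t_p$. We have shown that $\sum_{p\in S}x_p\lesssim0$ for every $S$, and in particular for $S=\{p:x_p>0\}$. The out-ports and the in-ports have the same total size, so $\sum_{p\in\cI}x_p=0$. Hence $\sum_p|x_p|=O(\eta)$.

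Each $x_p$ is a multiple of $\kappa$, so $x_p=0$ for all but $O(\eta/\kappa)$ in-ports. All sizes lie in $[3\Delta:5\Delta]$. Thus an in-port with $x_p=0$ has exactly one preimage, and that preimage has the same size. It therefore has the same $s$, the same $\sigma$, and the same view.

We now define an action on $[1:n]$. For $s\in\cG$, set $si=i'$ whenever the out-port $(s,+1)$ at time $i$ is the only preimage of the in-port $(s,+1)$ at time $i'$. This is a partial injection, and we extend it to a permutation by a fixed rule. The action is a function of $B$. Let $\psi_i$ be the chart at time $i$, and call the edge from $i$ to $si$ \emph{consistent} if
\[
\psi_i(ws)=\psi_{si}(w)\quad\text{for all }w\in\Omega_s.
\]
By the previous paragraph, all but $O(\eta/\kappa)$ edges are consistent.

Call $i$ \emph{faithful} if $\psi_i(w)=\psi_{wi}(e)$ for all $w\in\Omega$. The walk from $i$ to $wi$ uses at most $r$ edges, forward or backward. If they are all consistent, we can remove the letters of $w$ one at a time from the right and obtain $\psi_i(w)=\psi_{wi}(e)$. For a given word and a given step, each edge is used by at most one starting index. Hence all but $O(r|\Omega|\eta/\kappa)$ indices are faithful.

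\subsubsection*{Step 6 (Failing indices make the tags compressible)}
By (\ref{eqn:kappa}) and (\ref{eqn:eta}), the expected number of unfaithful indices is at most $\gamma n/2$ when $c_0$ is large enough. Since $\TM$ does not halt, at least $\gamma n$ indices fail the test at every outcome. The set $\mathcal{F}$ of faithful indices that fail thus satisfies $\E|\mathcal{F}|\geq\gamma n/2$.

Let $i\in\mathcal{F}$. By faithfulness, $\{w\in\Omega:wi=i\}$ is contained in the set of words that have the color of $e$ in $\psi_i$. The larger set belongs to $\cD$ and the smaller one does not. So some word $w_i$ has the color of $e$ although $w_ii\neq i$. By the definition of a chart, $w_i$ also has the tag of $e$, and faithfulness gives $\Theta_{w_ii}=\Theta_i$. For $i\notin\mathcal{F}$, put $w_i=e$.

The graph on $[1:n]$ with edges $\{i,w_ii\}$ is a function of $B$ and $(w_1,\ldots,w_n)$, and the tags are constant on its components. No index in $\mathcal{F}$ is isolated, so there are at most $n-|\mathcal{F}|/2$ components. Hence
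\[
H(\Theta|B)\leq n\log|\Omega|+\ell\big(n-\tfrac12\E|\mathcal{F}|\big)\leq n\log|\Omega|+\ell n\big(1-\tfrac\gamma4\big).
\]
Together with (\ref{eqn:tags}), this gives $\gamma\ell\leq4\log|\Omega|+O(\Gamma+m)$. The implied constant does not depend on $c_0$, so this contradicts (\ref{eqn:ell}) when $c_0$ is large enough. This proves Lemma \ref{lem:main}, and with it Theorem \ref{thm:sumset}. \hfill$\blacksquare$

\section{Conclusion} \label{sec:conclusion}
In this paper, we proved that the secrecy capacity of the degraded Gaussian diamond-wiretap channel with finite constellations cannot be approximated by any algorithm to within any constant. This holds in both scenarios for the availability of randomness, and also for the capacity without a secrecy constraint. The lower bound came from reusing each correlated pair of relay symbols at two times. The upper bound showed that a nearly optimal code must do the same, and that the pattern of reuse must nearly pass a prescribed subgroup test.

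Our constellations are very large, and our eavesdropper gain depends on them. The argument therefore says nothing about standard constellations such as PAM, about a fixed positive value of $g$, or about the channel with power constraints only. It does show that a solution of these cases must use properties of the particular constraint, since no method can handle all constellations and all $g$.

\end{document}
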